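\documentclass[aps,prd,amsmath,amssymb]{revtex4}

\begin{document}

\title{On the Melting Temperature of Heavy Quarkonium in Holographic Plasmas Obeying the Null Energy Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The melting temperatures of the holographic potential model are bounded analytically for every static, isotropic, asymptotically $AdS_5$ black brane that obeys the null energy condition. With the free energy as the potential, a minimally coupled string and zero chemical potential, each level melts between $\xi^{2/3}$ and $\xi^{-1/4}$ times its AdS-Schwarzschild melting temperature, where $\xi$ is the entropy density in units of its conformal value. Both bounds are optimal for every $\xi$. They extend to finite density, and the lower one survives any dilaton factor that grows towards the horizon. The same method proves the Ewerz-Schade conjecture on the screening length for a pair at rest in a neutral plasma of this class.
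\end{abstract}

\maketitle

The melting of $J/\psi$ and $\Upsilon$ is a standard probe of color screening in the quark-gluon plasma \cite{MS}. In a potential model, the dissociation temperature $T_d$ of a level follows from the interaction of a static quark and antiquark, which can be taken from the lattice \cite{Karsch} or from AdS/CFT duality \cite{AdSCFT,Wilson}. Hou and Ren \cite{HR} followed the second route. They obtained $T_d$ for the AdS-Schwarzschild metric, dual to $N=4$ super Yang-Mills theory, and found numerically that one soft-wall deformation raises it. Relativistic and finite-coupling corrections were added in \cite{WHR,ZWH}. The QCD plasma, however, is not conformal, and many different backgrounds are used to describe it. The purpose of this report is to determine how far $T_d$ can move when the background is changed. We shall find that the null energy condition confines it to a narrow window, eq.~(\ref{main}) below, which is fixed by the equation of state.

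We keep the approximations of \cite{HR}: a classical string in a fixed background and non-relativistic quarks of mass $M$. The relative motion is governed by
\begin{equation}
\Big[-\frac{1}{M}\nabla^2+V(r)\Big]\Psi=-E\Psi ,
\label{schr}
\end{equation}
and a level melts when its binding energy $E$ reaches zero. In the $F$-ansatz, $V$ is the free energy $F(r,T)$ of a static pair measured from that of two isolated quarks. In the $U$-ansatz it is $U=F-T\partial F/\partial T$. The $F$-ansatz is understood unless we say otherwise.

Quantities of the AdS-Schwarzschild metric carry a subscript $0$. With $\lambda$ the 't Hooft coupling, one has \cite{Wilson,HR}
\begin{equation}
F_0(r,T)=-\frac{4\pi^2\sqrt\lambda}{\Gamma^4(\frac14)}\,\frac{\phi(\pi Tr)}{r},
\label{F0}
\end{equation}
where $\phi\ge0$, $\phi(0)=1$ and $\phi(\rho)=0$ for $\rho\ge\rho_0\simeq0.7541$. Rescaling $r$ in (\ref{schr}) shows that each level $(n,l)$ has a pure number $c_{nl}$ such that, for any $\gamma>0$,
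\begin{equation}
\gamma F_0(r,T')\ \hbox{ binds the level if and only if }\ T'<\gamma T_{nl},
\qquad T_{nl}\equiv c_{nl}\sqrt\lambda\,M .
\label{ref}
\end{equation}
The value $c_{1S}\simeq0.0173$ was obtained in \cite{HR} with a stated accuracy of 4 percent. Our inequalities refer to the exact $c_{nl}$.

Consider now a general static and isotropic black brane. With unit AdS radius and Euclidean signature, its Einstein frame metric can be written as
\begin{equation}
ds^2=\frac{1}{w^2(z)}\Big(f(z)\,dt^2+d\vec x^{\,2}+\frac{dz^2}{f(z)}\Big),\qquad 0<z\le z_h .
\label{metric}
\end{equation}
At the boundary $w(0)=0$ and $w'(0)=f(0)=1$. At the horizon $f(z_h)=0$ and $f'(z_h)=-4\pi T<0$. The string has tension $\sqrt\lambda/2\pi$ and moves in the metric $h(z)\,ds^2$. The dilaton factor $h$ is positive, with $h\to1$ and $zh'\to0$ at the boundary, and minimal coupling means $h\equiv1$. All functions are smooth for $0<z\le z_h$. We define $C=-f'/w^3$ and assume that $C(0)$ is finite.

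In Lorentzian signature, the Ricci tensor contracted twice with the radial null vector $(k^t,k^z)=(1/f,1)$ equals $3w''/w$. For the transverse null vector $(k^t,k^x)=(f^{-1/2},1)$ it equals $-w^3C'/2$. The null energy condition therefore gives
\begin{equation}
w''\ge0,\qquad C'\le0 .
\label{nec}
\end{equation}
The first inequality is the one behind the holographic $c$-theorem \cite{FGPW}. Our bounds use no other information about the field equations. Note that (\ref{nec}) implies $w'\ge1$ and $C\ge C(z_h)>0$, so $f$ is decreasing.

Two numbers will characterize the background. With $w_h=w(z_h)$, they are
\begin{equation}
\xi=\frac{1}{(\pi Tw_h)^3}=\frac{s}{s_0},\qquad \nu=\frac{C(0)}{C(z_h)}\ge1 .
\label{xinu}
\end{equation}
Here $s=1/(4G_5w_h^3)$ is the entropy density, and $s_0=\pi^3T^3/(4G_5)$ is that of the ultraviolet fixed point at the same temperature. We also have
\begin{equation}
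C(z_h)=\frac{4\pi T}{w_h^3}=4\xi\pi^4T^4=16\pi G_5Ts .
\label{Ch}
\end{equation}
For gravity coupled to scalars \cite{GN}, $C$ is constant and $\nu=1$. If the scalars are neutral and a Maxwell field with coupling function $Z$ is added \cite{DGR}, the field equations give $C'=-ZA_t'^2/w$ and $ZA_t'/w=-16\pi G_5n_q$, with $n_q$ the charge density. Integrating from $A_t(0)=\mu$ to $A_t(z_h)=0$ yields $\nu=1+\mu n_q/(Ts)$. Both numbers are thus thermodynamic.

We turn to the string. In terms of
\begin{equation}
u=\int_0^z\frac{dz'}{\sqrt{f(z')}},\qquad \sigma=\frac{\sqrt f}{w^2},
\end{equation}
the Nambu-Goto energy of a static curve $\Gamma$ is $(\sqrt\lambda/2\pi)\int_\Gamma h\sigma\,d\ell$, with $d\ell^2=dx_3^2+du^2$. The horizon lies at a finite $u_h$, and $\sigma$ decreases from $\infty$ to $0$ on $0<u\le u_h$. Let $\Gamma$ join two boundary points a distance $r$ apart, and let $u_t$ be its greatest depth. It crosses every smaller depth at least twice. Its arc length, distributed over depth, is therefore $2du+dm$ with $dm$ a non-negative measure on $[0,u_t]$. Subtracting its energy from that of two straight strings ending on the horizon gives $(\sqrt\lambda/2\pi)\Phi_h[\Gamma]$, where
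\begin{equation}
\Phi_h[\Gamma]=2\int_{u_t}^{u_h}h\sigma\,du-\int_{[0,u_t]}h\sigma\,dm .
\label{Phi}
\end{equation}
The minimal area prescription reads
\begin{equation}
F(r)=-\frac{\sqrt\lambda}{2\pi}B_h(r),\qquad B_h(r)=\max\Big(0,\ \sup_\Gamma\Phi_h[\Gamma]\Big).
\end{equation}
We write $B$ for $B_h$ at $h\equiv1$.

If $h$ is nondecreasing, then $h\ge h(u_t)$ in the first integral of (\ref{Phi}) and $h\le h(u_t)$ in the second. Hence $\Phi_h\ge h(u_t)\Phi_1$ with $h(u_t)\ge1$. If $h$ is nonincreasing, both inequalities are reversed. It follows that
\begin{equation}
B_h\ge B\quad\hbox{if }h'\ge0,\qquad\qquad B_h\le B\quad\hbox{if }h'\le0 .
\label{hmono}
\end{equation}
It is then enough to study minimal coupling.

For $h\equiv1$ the string depends on the geometry only through $N(\sigma)=-du/d\sigma$. The AdS-Schwarzschild metric, $w=z$ and $f=1-(\pi Tz)^4$, has
\begin{equation}
N_0(\sigma,T)=\tfrac12\,(\sigma^2+\pi^4T^4)^{-3/4}.
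\end{equation}
To estimate $N$ in general, put $Q=f+Cw^4/4=w^4(\sigma^2+C/4)$. By (\ref{nec}),
\begin{equation}
\Big(\frac QC\Big)'=f\Big(\frac1C\Big)'+w^3(w'-1)\ge0 ,
\end{equation}
so that $Q\ge C/C(0)\ge1/\nu$. Consequently
\begin{equation}
\frac1N=\frac{2}{w^3}\Big(fw'+\frac{Cw^4}{4}\Big)\ge\frac{2Q}{w^3}=2Q^{1/4}\Big(\sigma^2+\frac C4\Big)^{3/4}.
\end{equation}
Using $C\ge C(z_h)$ and (\ref{Ch}), we find
\begin{equation}
N(\sigma)\le\nu^{1/4}N_0(\sigma,\xi^{1/4}T).
\label{Nbound}
\end{equation}

The familiar parametric solution for the string \cite{KSS} can be put in a form that is linear in $N$. With $x_+=\max(x,0)$, define
\begin{equation}
G(p)=2\int_0^\infty\Big[\sigma-\sqrt{(\sigma^2-p^2)_+}\Big]N\,d\sigma,\qquad
R(p)=2\int_p^\infty\frac{p\,N\,d\sigma}{\sqrt{\sigma^2-p^2}} .
\label{GR}
\end{equation}
By (\ref{Nbound}), $R$ is finite and continuous for $p>0$, and $G\le{\rm const}\cdot\sqrt p$. Exchanging the order of integration gives $G(p)=\int_0^pR(p')dp'$.

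For any $\Gamma$, take $p=\sigma(u_t)$. The Cauchy-Schwarz inequality $\sigma\,d\ell\ge p\,|dx_3|+\sqrt{\sigma^2-p^2}\,|du|$ shows that $\Phi_1[\Gamma]\le G(p)-pr$. Conversely, if $G(p)-pr$ is positive somewhere, it attains its maximum at some $p>0$, where $R(p)=r$. The curve $dx_3/du=\pm p/\sqrt{\sigma^2-p^2}$ then spans the distance $r$ and saturates the inequality. Therefore
\begin{equation}
B(r)=\max_{p\ge0}\,[\,G(p)-pr\,].
\label{legendre}
\end{equation}
This formula selects the configuration of least energy however many branches of solutions there are. Since $G(p)\le2u_hp$, it also shows that $B$ vanishes for $r\ge2u_h$.

Inserting (\ref{Nbound}) into (\ref{GR}) and (\ref{legendre}), and using the scaling form (\ref{F0}), we obtain the upper bound
\begin{equation}
B(r)\le\nu^{1/4}B_0(\nu^{-1/4}r,\ \xi^{1/4}T)=\nu^{1/2}B_0\big(r,(\xi/\nu)^{1/4}T\big).
\label{Bupper}
\end{equation}

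The lower bound requires an integrated comparison. Introduce
\begin{equation}
\theta=\frac{1}{w_h^4\sigma^2}=\frac{w^4}{w_h^4f},\qquad \chi=f^{-1/4}.
\end{equation}
The variable $\theta$ increases from $0$ at the boundary to $\infty$ at the horizon. For AdS-Schwarzschild at any temperature, $\chi=\chi_0(\theta)\equiv(1+\theta)^{1/4}$. In general, $f'=-Cw^3$ gives
\begin{equation}
\frac{d\theta}{d(\chi^4)}=\frac{1}{w_h^4}\Big(w^4+\frac{4fw'}{C}\Big),\qquad
\Big(w^4+\frac{4fw'}{C}\Big)'=4f\Big(\frac{w'}{C}\Big)'\ge0 .
\end{equation}
Thus $d\theta/d(\chi^4)$ is nondecreasing, from a positive value at the boundary to $1$ at the horizon. In particular $d(\chi^4)/d\theta$ is bounded and is at least $1$. By the convexity of $\chi^{-3}$,
\begin{equation}
\frac{d}{d\theta}(\chi-\chi_0)\ge\frac14\big(\chi^{-3}-\chi_0^{-3}\big)\ge-\frac34\,\frac{\chi-\chi_0}{1+\theta}.
\end{equation}
Hence the function
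\begin{equation}
D(\theta)=(1+\theta)^{3/4}(\chi-\chi_0)
\end{equation}
is nondecreasing, and $D(0)=0$.

In the same variables,
\begin{equation}
du=\frac{4\,\theta^{-3/4}d\chi}{Cw_h^3}\ge\frac{\theta^{-3/4}d\chi}{\pi\nu T}.
\end{equation}
Let $k$ be the value of $\theta$ at the turning point, so that $p=1/(w_h^2\sqrt k)$. Then (\ref{GR}) gives
\begin{eqnarray}
G(p)&\ge&\frac{2}{\pi\nu Tw_h^2}\int W_G\,d\chi,\qquad W_G(\theta)=\theta^{-5/4}\Big[1-\sqrt{(1-\theta/k)_+}\Big],
\label{Gint}\\
R(p)&\ge&\frac{2}{\pi\nu T}\int W_R\,d\chi,\qquad\quad W_R(\theta)=\theta^{-1/4}(k-\theta)^{-1/2}\quad(\theta<k),
\label{Rint}
\end{eqnarray}
with $W_R=0$ for $\theta>k$. Both relations are equalities for AdS-Schwarzschild. For either weight $W$, substitute $\chi-\chi_0=(1+\theta)^{-3/4}\int_0^\theta dD$ and exchange the integrations, which converge absolutely. The result is
\begin{equation}
\int W\,d\chi-\int W\,d\chi_0=\int_0^\infty\frac{W(\theta_1)-\overline W(\theta_1)}{(1+\theta_1)^{3/4}}\,dD(\theta_1),
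\label{compare}
\end{equation}
where
\begin{equation}
\overline W(\theta_1)=\frac34(1+\theta_1)^{3/4}\int_{\theta_1}^\infty\frac{W(\theta)\,d\theta}{(1+\theta)^{7/4}}
\label{average}
\end{equation}
is the average of $W$ with respect to a probability measure on $\theta>\theta_1$. We may therefore replace $\chi$ by $\chi_0$ in (\ref{Gint}) or (\ref{Rint}) whenever $\overline W\le W$. This condition no longer involves the unknown geometry. We need it only for those $k$ that are relevant in AdS-Schwarzschild.

To find these $k$ for the potential, let $\zeta$ be the value of $\pi Tz$ at the turning point in AdS-Schwarzschild, so that $k=\zeta^4/(1-\zeta^4)$. Eq.~(\ref{GR}) gives
\begin{equation}
G_0-pR_0=-\frac{2\pi T}{\zeta}J(\zeta),\qquad
J(\zeta)=\zeta-1+\int_0^1\frac{dv}{v^2}\left(\sqrt{\frac{1-\zeta^4v^4}{1-v^4}}-1\right).
\end{equation}
The function $J$ is concave because its integrand is, and $J(1)=0$. Integrating the derivative of $\sqrt{1-v^4}/v$ shows that $J(0)=-A$, where
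\begin{equation}
A=\int_0^1\frac{v^2dv}{\sqrt{1-v^4}}=\frac{\sqrt\pi\,\Gamma(\frac34)}{\Gamma(\frac14)}<0.6 .
\end{equation}
The chord inequality $\sqrt{1-v^4/4}\ge1-(1-\sqrt3/2)v^4$ now yields
\begin{equation}
J(2^{-1/2})\ge2^{-1/2}-\Big(2-\frac{\sqrt3}{2}\Big)A>0 .
\end{equation}
By concavity $J\ge0$ for $2^{-1/2}\le\zeta\le1$. Wherever $B_0(r)>0$, the maximum in (\ref{legendre}) is thus attained at $\zeta^4<1/4$, that is, at $k<1/3$.

We now verify $\overline W_G\le W_G$ for $k\le1/3$. For $\theta_1\ge k$ this is immediate, since $W_G$ decreases there. For $\theta_1<k$, put $v=\theta/k$, $v_1=\theta_1/k$ and $W_G=k^{-5/4}\omega(v)$. Then $\omega=v^{-5/4}$ for $v\ge1$, while
\begin{equation}
\omega=(1-q)^{-1/4}(1+q)^{-5/4},\qquad q=\sqrt{1-v},
\end{equation}
for $v\le1$. The last expression is log-convex in $q$, so $\omega\le\max(\omega(v_1),1)$ on $[v_1,1]$. Its minimum, at $q=2/3$, is $(729/3125)^{1/4}>2/3$. It follows that
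\begin{equation}
\omega(v)\le\tfrac32\,\omega(v_1)\min(1,v^{-5/4})\qquad\hbox{for all }v\ge v_1 .
\end{equation}
In the variable $v$, the probability density in (\ref{average}) is at most $3k/4\le1/4$. Under this constraint the average of a nonincreasing function is largest for the uniform distribution on $[0,4]$. Therefore
\begin{equation}
\frac{\overline W_G(\theta_1)}{W_G(\theta_1)}\le\frac38\int_0^4\min(1,v^{-5/4})\,dv=\frac38\,(5-2\sqrt2)<1 .
\end{equation}

Take AdS-Schwarzschild at the temperature $\nu T$ as the reference, and put $\gamma=(\pi\nu Tw_h)^{-2}=\xi^{2/3}\nu^{-2}$. Suppose that $B_0(r,\nu T)>0$, and let $p_0=(\pi\nu T)^2/\sqrt k$ be the maximizing value in (\ref{legendre}). Since $k<1/3$, eqs.~(\ref{Gint}) and (\ref{compare}) give $G(\gamma p_0)\ge\gamma G_0(p_0)$. Hence $B(r)\ge G(\gamma p_0)-\gamma p_0r\ge\gamma B_0(r,\nu T)$. The last inequality between $B$ and $B_0$ is trivial where $B_0$ vanishes. Combining it with (\ref{Bupper}) and (\ref{hmono}), we have for all $r$
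\begin{equation}
\xi^{2/3}\nu^{-2}\,\big|F_0(r,\nu T)\big|\ \le\ |F(r)|\ \le\ \nu^{1/2}\,\big|F_0\big(r,(\xi/\nu)^{1/4}T\big)\big| .
\label{sandwich}
\end{equation}
Here and in the two-sided bounds below, the left inequality holds for $h'\ge0$ and the right one for $h'\le0$. Both hold for minimal coupling.

The min-max principle transfers (\ref{sandwich}) to every eigenvalue of (\ref{schr}) in every partial wave. By (\ref{ref}), the level $(n,l)$ is bound if $T<\xi^{2/3}\nu^{-3}T_{nl}$, and it is absent if $T\ge\xi^{-1/4}\nu^{3/4}T_{nl}$. Its dissociation temperature therefore obeys
\begin{equation}
\boxed{\ \xi^{2/3}\,\nu^{-3}\ \le\ \frac{T_d}{c_{nl}\sqrt\lambda\,M}\ \le\ \xi^{-1/4}\,\nu^{3/4}\ }
\label{main}
\end{equation}
with $\xi$ and $\nu$ evaluated at $T_d$. This is our main result. At $\xi=\nu=1$ it reduces to the formula of \cite{HR}. For a neutral plasma, $\nu=1$, the inequality $Q(z_h)\ge1$ gives $\xi\le1$, and
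\begin{equation}
\Big(\frac{s}{s_0}\Big)^{2/3}\le\frac{T_d}{T_{nl}}\le\Big(\frac{s_0}{s}\Big)^{1/4}.
\label{neutral}
\end{equation}

Neither side of (\ref{neutral}) can be improved. To see this, fix $T$ and $0<\xi<1$, take $h\equiv1$, and put
\begin{equation}
w_h=\frac{1}{\pi\xi^{1/3}T},\qquad z_*=\frac{1}{\pi\xi^{1/4}T}<w_h,\qquad C\equiv\frac{4}{z_*^4}.
\end{equation}
The only remaining constraint, $f(z_h)=0$, reads $\int_0^{w_h}4w^3dw/w'=z_*^4$. For any $0<z_1<z_*$ it is solved by
\begin{equation}
w'=1\quad(z<z_1),\qquad w'=S\equiv\frac{w_h^4-z_1^4}{z_*^4-z_1^4}>1\quad(z>z_1).
\label{family}
\end{equation}
As $z_1\to0$ we get $w\to\xi^{-1/3}z$ and $f\to1-(\pi Tz)^4$. This is AdS-Schwarzschild at the temperature $T$ with $\sigma$ multiplied by $\xi^{2/3}$, for which $B=\xi^{2/3}B_0(r,T)$. For the other limit, note that $N=N_0(\sigma,\xi^{1/4}T)$ whenever $\sigma>\sigma(z_1)$, and that $\sigma(z_1)\to0$ as $z_1\to z_*$. The limiting $N$ gives $B=B_0(r,\xi^{1/4}T)$.

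In both limits $N$ converges pointwise under the bound (\ref{Nbound}). The increasing functions $G$ then converge locally uniformly, and $B(r)$ converges for every $r$ by (\ref{legendre}). Being dominated by $B_0(r,\xi^{1/4}T)$, it also converges in $L^{3/2}(\mathbb R^3)$. By the Sobolev inequality, the ratio $\int B|\Psi|^2/\int|\nabla\Psi|^2$ converges uniformly in $\Psi$. The mass for which a given level is at threshold at the temperature $T$ therefore converges, and $T_d/T_{nl}$ approaches the two ends of (\ref{neutral}).

The same argument allows (\ref{family}) to be replaced by nearby smooth profiles with $w''>0$, with $S$ readjusted to keep the constraint. Such a profile solves the Einstein-scalar equations with $\varphi'^2=6w''/w$, the scalar potential being reconstructed as in \cite{GN}. The bounds (\ref{neutral}) are thus optimal already among models with a single scalar. We make no claim of optimality for $\nu>1$.

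Table I shows the window for $\Upsilon(1S)$ at the two ends of the range $5.5\le\lambda\le6\pi$ used in \cite{HR}. The lattice ratio quoted there for the $F$-ansatz is $T_d/T_c=2.3$, which means 428 MeV with their $T_c=186$ MeV. For minimal coupling and $\lambda\le6\pi$, reaching this value requires $\xi\le(364/428)^4\simeq0.52$, or $0.61$ if the 4 percent error is allowed for. The entropy density of the gluon plasma at that $T/T_c$ is about $0.8$ of its high temperature limit \cite{Boyd}. With these parameters, no minimally coupled model that has this entropy ratio and obeys (\ref{nec}) can close the gap.

\begin{table}
\begin{tabular}{|c|c|c|c|}
\hline
\ $s/s_0$\ &\ $T_d/T_{nl}$, any level\ &\ $\Upsilon(1S)$, $\lambda=5.5$\ &\ $\Upsilon(1S)$, $\lambda=6\pi$\ \\
\hline
1   & 1          & 197      & 364\\
0.9 & 0.93--1.03 & 184--202 & 339--374\\
0.8 & 0.86--1.06 & 170--208 & 314--385\\
0.7 & 0.79--1.09 & 155--215 & 287--398\\
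0.5 & 0.63--1.19 & 124--234 & 229--433\\
\hline
\end{tabular}
\caption{The window (\ref{neutral}), with $s/s_0$ taken at $T_d$. The last two columns give $T_d$ in MeV for $M=4.85$ GeV. Their first entries are taken from \cite{HR}, and the others inherit the 4 percent uncertainty.}
\end{table}

The comparison (\ref{compare}) also controls the screening length $r_c$, the largest separation for which a connected solution exists. For minimal coupling $r_c=\sup_pR(p)$. In AdS-Schwarzschild, $\pi Tr_c=\rho_c\simeq0.87$ \cite{LRW}. To locate this maximum, apply Euler's integral and Pfaff's transformation to (\ref{Rint}). This gives the known form \cite{ASZ}
\begin{equation}
\pi TR_0=2A\,X^{1/4}(1-X)^{1/2}H(X),\qquad H={}_2F_1\big(\tfrac12,\tfrac34;\tfrac54;X\big),\qquad X=\frac{k}{1+k}.
\end{equation}
Write $H=\sum_ja_jX^j$. The recursion for the positive coefficients $a_j$ gives
\begin{equation}
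(1-X)\frac{dH}{dX}=\frac38\sum_{j\ge0}\frac{a_jX^j}{j+5/4}\le\frac{3}{10}H .
\end{equation}
Hence $(1-X)\,d\ln R_0/dX\le1/(4k)-1/5$, and the maximum lies at some $k\le5/4$.

For such $k$ and $\theta_1<k$, put $\theta=\theta_1+(k-\theta_1)v$ and $\kappa=(k-\theta_1)/(1+\theta_1)<4/3$. We have $W_R(\theta)\le W_R(\theta_1)(1-v)^{-1/2}$. Bounding the convex function $(1+\kappa v)^{-7/4}$ by its chord, we get
\begin{equation}
\frac{\overline W_R(\theta_1)}{W_R(\theta_1)}\le\frac{3\kappa}{4}\int_0^1\frac{(1+\kappa v)^{-7/4}}{\sqrt{1-v}}\,dv
\le\frac\kappa2+\frac{\kappa}{(1+\kappa)^{7/4}}
\le\frac23+\frac43\Big(\frac37\Big)^{7/4}<1 .
\end{equation}
The third step holds because both terms increase up to $\kappa=4/3$, and the last because $(3/7)^7<4^{-4}$. Eqs.~(\ref{Rint}) and (\ref{compare}) now bound $r_c$ from below, and (\ref{Nbound}) bounds it from above:
\begin{equation}
\frac{\rho_c}{\nu}\ \le\ \pi Tr_c\ \le\ \Big(\frac\nu\xi\Big)^{1/4}\rho_c .
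\label{screen}
\end{equation}

With a dilaton factor, the separation at a given turning point is
\begin{equation}
r=2\int_0^{u_t}du\,\Big[\frac{h^2\sigma^2}{h^2(u_t)\sigma^2(u_t)}-1\Big]^{-1/2}.
\end{equation}
A nonincreasing $h$ can only reduce it, so the upper bound persists. A nondecreasing $h$ can only increase it as long as $h\sigma$ has no stationary point. If there is one, $r$ diverges as $u_t$ approaches the first such point, and $r_c=\infty$. In either case the lower bound persists. In particular, $\pi Tr_c\ge\rho_c$ whenever $\nu=1$ and $h'\ge0$.

We finally consider the infrared cutoff used in \cite{HR}, the soft-wall metric of \cite{soft}. It corresponds to $w=z$, $f=1-(\pi Tz)^4$ and $h=e^{bz^2}$, with $b=0.184\,{\rm GeV}^2$. The left side of (\ref{main}) applies with $\xi=\nu=1$. In the $F$-ansatz the cutoff therefore cannot lower the dissociation temperature of any level.

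For this metric the $U$-ansatz can be treated as well. We have
\begin{equation}
-\frac{d(h\sigma)}{du}=\frac{2h}{z^3}\,(1-bz^2f),
\end{equation}
which is positive if $b/(\pi T)^2<3\sqrt3/2$. This covers the whole plasma phase, where $b/(\pi T)^2\le0.54$. Eq.~(\ref{legendre}) then holds with $h\sigma$ in place of $\sigma$. It shows that $F$ is concave in $r$, is $O(1/r)$ at the origin and has a finite range. It also shows that $F$ is differentiable in $r$, $T$ and $b$ wherever the maximizing $p$ is unique, which excludes only the kinks of $F(r)$. Raising $b$ multiplies $h$ by an increasing function, so the argument leading to (\ref{hmono}) gives $\partial F/\partial b\le0$. Since $F/T$ depends only on $rT$ and $b/T^2$,
\begin{equation}
U=-r\frac{\partial F}{\partial r}+2b\frac{\partial F}{\partial b}\le-r\frac{\partial F}{\partial r},\qquad
U_0=-r\frac{\partial F_0}{\partial r}\le0 .
\end{equation}

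Let $T^U_{1S}$ be the exact $1S$ dissociation temperature for $U_0$, approximately $0.0370\sqrt\lambda M$ \cite{HR}. At $T<T^U_{1S}$, the $1S$ level of $U_0$ is at threshold for the smaller mass $M'=MT/T^U_{1S}$. Its reduced radial function $g(r)$ is positive and obeys $g''=M'U_0g\le0$ with $g(0)=0$. It is constant beyond the range of $U_0$, so it is nondecreasing. Integrating by parts and using $F\le F_0$, we find
\begin{equation}
\int_0^\infty Ug^2dr\le\int_0^\infty F\,(rg^2)'dr\le\int_0^\infty F_0\,(rg^2)'dr
=\int_0^\infty U_0g^2dr=-\frac{1}{M'}\int_0^\infty g'^2dr .
\end{equation}
The energy $\int(g'^2/M+Ug^2)\,dr$ is therefore negative. It stays negative when $g$ is cut off slowly at large $r$ to make it normalizable. Hence the $1S$ state is bound at every $T<T^U_{1S}$ in the plasma phase. The sign of the shifts found numerically in \cite{HR} is thereby established in both ansatz, for all $M$ and $\lambda$.

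To summarize, the dissociation temperatures computed in \cite{HR} for one metric control those of every black brane (\ref{metric}) that obeys the null energy condition, through (\ref{main}). The refinements of \cite{WHR,ZWH} remain within AdS-Schwarzschild. Non-conformal and charged backgrounds have been examined one family at a time, from the soft-wall study of Liu, Rajagopal and Shi \cite{LRS} to recent models at finite density \cite{recent}. The temperature $\xi^{1/4}T$ in our upper bound is that of the conformal plasma with the same $Ts$. The related idea of comparing plasmas through their energy density appears in \cite{CNO,Gubser}.

The closest earlier work is that of Ewerz and Schade \cite{ES}. They conjectured that the screening length is smallest in $N=4$ super Yang-Mills theory, on the evidence of several families of models and a first-order analysis of small deformations. Eq.~(\ref{screen}) proves this for a pair at rest when $\nu=1$ and $h'\ge0$, for deformations of any size, and adds an upper bound. Their conjecture for a moving pair is not addressed here. Ewerz, Kaczmarek and Samberg \cite{EKS} suggested that $F\le F_0$ might hold in a large class of non-conformal theories (our $F$ is their binding energy). Eq.~(\ref{hmono}) proves this for every nondecreasing conformal factor multiplying AdS-Schwarzschild. The family (\ref{family}) shows that it fails for general Einstein-scalar backgrounds, for which $F\le\xi^{2/3}F_0$ is the optimal statement.

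These results concern the real potential of a classical string. They do not include the exchange of bulk modes beyond the screening length \cite{BKY} or the thermal width \cite{ND}. Since (\ref{sandwich}) is pointwise, it can also be used with unequal quark masses or a relativistic kinetic energy. The lower bound in (\ref{main}) carries over to the $U$-ansatz whenever $\partial F/\partial T\ge0$, because then $U\le F$. We have no two-sided bound for that ansatz, since $U$ depends on how the geometry varies with temperature.

\end{document}
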